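\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bel}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{center}{\Large\bf Resonances at the Landau Levels\\[2pt] of a Half-Plane Magnetic Hamiltonian}
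\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H_0$ be the Dirichlet Schr\"odinger operator with constant magnetic field on a half-plane, and let $V$ be a compactly supported potential. Bruneau and Miranda raised the problem of defining the resonances of $H_0+V$ and relating them to the singularities of the spectral shift function (SSF) at the Landau levels $\cE_j$. We continue the cut-off resolvent meromorphically to the universal cover of $\C\setminus\{\cE_j\}$. For potentials that jump across finitely many smooth curves, with arbitrary signs and for all but a discrete set of coupling constants, we then locate the resonances $\cE_j-e^{-\kappa^2}$ with $\im\kappa$ bounded. Up to $o(1)$, and with multiplicities, they are given by the zeros of the Riemann theta function of the Schottky double of the half-plane minus the support of $V$. If the support is connected, they lie asymptotically on an explicit lattice. For an attractive potential, one row of this lattice produces the whole singularity of the SSF below the threshold, through a Breit--Wigner formula with remainder $o(1)$.
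\end{abstract}

\section{Introduction}

\subsection*{Motivations}

The simplest model of a quantum Hall edge is the Dirichlet realization $H_0$ of
\bel{Hk}
-\partial_x^2+(-i\partial_y-x)^2
\ee
in the half-plane $\Hp=\{\zeta=x+iy:\ x>0\}$. A dilation reduces any constant field strength to this case. The Landau levels $\cE_j=2j-1$, $j\ge1$, are thresholds of $H_0$ of an unusual kind: the band functions approach them at a Gaussian rate and never reach them. This article describes the resonances that a potential $V$ creates near these thresholds.

Two neighbouring models are well understood. For the operator $H_L$ given by \eqref{Hk} on the whole plane, a compactly supported potential of one sign creates eigenvalue clusters governed by the logarithmic capacity of its support \cite{FP}. In three dimensions the Landau levels are square-root branch points of the resolvent. There Bony, Bruneau and Raikov \cite{BBR1,BBR2} proved that resonances accumulate at the Landau levels, counted them for generic coupling constants, and connected them with the spectral shift function (SSF).

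For the half-plane, the known results concern real energies. Bruneau, Miranda and Raikov \cite{BMR} showed that an attractive compactly supported potential creates between $C_-|\ln\lambda|^{1/2}$ and $C_+|\ln\lambda|^{1/2}$ eigenvalues below $\cE_1-\lambda$, with $C_-<C_+$. Popoff and Soccorsi \cite{PS} proved a limiting absorption principle. Bruneau and Miranda \cite{BM} found the singularities of the SSF at all Landau levels for potentials with power-like decay; see \cite{MP} for Iwatsuka Hamiltonians. In the remarks following \cite[Theorem 2.3]{BM} they single out two problems: the SSF for compactly supported perturbations, and the definition and study of the resonances that should lie behind its singularities. The extension of the Neumann band functions to a thin strip in \cite{BHR} was also motivated in part by resonances. We know of no earlier description of resonances near thresholds of this kind.

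We show that each Landau level is a logarithmic branch point of the resolvent and that the natural local coordinate is $\kappa=(-\ln(\cE_j-z))^{1/2}$. In this coordinate the resonances form a two-dimensional quasi-periodic pattern, determined by the conformal geometry of $\Hp\setminus\operatorname{supp}V$ and the boundary values of $V$. Most of them wind around $\cE_j$ an unbounded number of times, so they cannot be seen on finitely many sheets.

\subsection*{Dirichlet magnetic Schr\"odinger operator on the half-plane}

The Fourier transform $\mathcal F$ in $y$ gives $\mathcal FH_0\mathcal F^*=\int_\R^\oplus h(k)\,dk$, where $h(k)=-\partial_x^2+(x-k)^2$ acts in $L^2(\R_+)$ with a Dirichlet condition. Let $E_1(k)<E_2(k)<\cdots$ be its eigenvalues and $\psi_j(\cdot;k)$ real normalized eigenfunctions, analytic in $k$. By \cite{DBP},
\bel{bands}
E_j'<0,\qquad E_j(-\infty)=+\infty,\qquad E_j(+\infty)=\cE_j .
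\ee
We write $\cE=\{\cE_j\}_{j\ge1}$.

\subsection*{Perturbation and spectral shift function}

Call a function on $\Hp$ \emph{localized} if it is bounded and $O(e^{-N|\zeta|})$ for every $N$. For a real localized $V$ put $H=H_0+V$. Let $\sigma=\operatorname{sgn}V$, with $\sigma=1$ where $V=0$, and set, for $\im z>0$,
\bel{defT}
T(z)=|V|^{1/2}(H_0-z)^{-1}|V|^{1/2},\qquad \cT(z)=\sigma+T(z),\qquad \Delta(z)={\det}_2(I+\sigma T(z)).
\ee
The operator $T(z)$ is Hilbert--Schmidt by the diamagnetic inequality. The SSF $\xi$ of the pair $(H,H_0)$ is determined almost everywhere by $\Tr(f(H)-f(H_0))=\int\xi f'$ and by $\xi=0$ near $-\infty$; see \cite{Y}. For $E<\cE_1$, the number of eigenvalues of $H$ below $E$ is $-\xi(E)$.

The results are stated in Section \ref{s2}. In Section \ref{s3} we continue the resolvent and isolate its singular part. In Section \ref{s4} we show that $\cT$ is modelled near a threshold by a Toeplitz operator on the Hardy space of a multiply connected domain. This step is in the spirit of Widom's theory of extremal polynomials on a system of curves \cite{W}. The link between such Toeplitz operators and theta functions goes back to \cite{Hej,Fay,Cl}. Section \ref{s5} treats the SSF.

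\section{Main results}\label{s2}

\subsection{Definition of the resonances}

Let $\mathcal R$ be the universal cover of $\C\setminus\cE$. Fix a lift of $\{\im z>0\}$ to $\mathcal R$ and call it the physical half-plane.

\begin{theorem}\label{thm1}
Let $\chi$ and $V$ be real and localized. Then $\chi(H_0-z)^{-1}\chi$ extends holomorphically from the physical half-plane to $\mathcal R$, with values in the Hilbert--Schmidt class. The operator $\chi(H-z)^{-1}\chi$ extends meromorphically to $\mathcal R$, with principal parts of finite rank. If $\chi\ge|V|^{1/2}$, its poles are the zeros of $\Delta$.
\end{theorem}

The proof is in Section \ref{ss32}. We call these poles the \emph{resonances} of $H$, and count them with their orders as zeros of $\Delta$.

Fix $j$ and write
\bel{kappa}
z=\cE_j-e^{-\kappa^2},\qquad \re\kappa>|\im\kappa|.
\ee
We lift this map to $\mathcal R$ so that $\{0<\im\kappa^2<\pi\}$ goes into the physical half-plane. Then $\kappa$ is a coordinate on the logarithmic cover of $\{0<|z-\cE_j|<1\}$. We write $T(\kappa)$, $\cT(\kappa)$, $\Delta(\kappa)$ for the functions \eqref{defT} in this coordinate, and $\mathrm{Res}_j$ for the set of zeros of $\Delta(\kappa)$.

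\subsection{Resonance asymptotics}

From now on, unless stated otherwise, we assume:
\bel{hyp}
\left\{\begin{array}{l}
\Omega=\Omega_1\cup\dots\cup\Omega_g,\ g\ge1,\text{ where the }\Omega_l\text{ are bounded Jordan domains}\\
\quad\text{with }C^\infty\text{ boundaries }\Gamma_l\text{ and disjoint closures contained in }\Hp;\\[2pt]
V=0\text{ outside }\ov\Omega,\text{ and }V|_{\ov\Omega}\in C^\infty(\ov\Omega)\text{ is real and has no zeros.}
\end{array}\right.
\ee
The signs $\sigma_l=\sigma|_{\Omega_l}$ are arbitrary. We regard $T$ and $\cT$ as operators in $L^2(\Omega)$.

Let $\cM$ be the closure of $|V|^{1/2}\ker(H_L-\cE_j)$ in $L^2(\Omega)$, let $P$ be the orthogonal projection onto $\cM$, and put $P^\perp=I-P$. We show in Section \ref{ss33} that $\sigma$ commutes with $P$ and that
\[
T^\perp:=\lim_{\kappa\to+\infty}P^\perp T(\kappa)P^\perp
\]
exists in norm. We call $\cE_j$ a \emph{regular threshold} if $\sigma+T^\perp$ is invertible on $\cM^\perp$. Replacing $V$ by $eV$, $e>0$, multiplies the compact operator $T^\perp$ by $e$. So $\cE_j$ is regular for all but finitely many $e$ in each bounded interval. If $V\ge0$, then $\cE_1$ is always regular. A condition of the same type is used in \cite{BBR2}.

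The answer is expressed through the electrostatics of $U=\Hp\setminus\ov\Omega$. Put $\Gamma_0=i\R$, and let $\partial_{\mathbf n}$ be the normal derivative pointing out of $U$. For $1\le l\le g$ let $p_l$ be the bounded harmonic function in $U$ that vanishes on $\Gamma_0$, is constant on each $\Gamma_m$, and satisfies $\frac1{2\pi}\int_{\Gamma_m}\partial_{\mathbf n}p_l\,|d\zeta|=\delta_{lm}$ for $1\le m\le g$. The matrix
\[
L_{lm}=p_l|_{\Gamma_m}=\frac1{2\pi}\int_U\nabla p_l\cdot\nabla p_m
\]
is positive definite. Let $G>0$ be the harmonic function in $U$ with $G=0$ on $\partial U$ and $G-x$ bounded. On $\partial U$ put $\rho=|\nabla G|$, which is positive by Hopf's lemma, and
\bel{omega}
\omega=2\rho^{2j-1}\ \text{ on }\Gamma_0,\qquad \omega=\tfrac12|V|e^{-x^2}\rho^{2j-3}\ \text{ on }\partial\Omega .
\ee
Define $\nu,d,\gamma\in\R^g$ by
\[
\nu_l=\frac1{2\pi}\int_{\Gamma_l}\rho\,|d\zeta|,\qquad d=L\nu,\qquad \gamma_l=\frac1{2\pi}\int_{\partial U}\ln\omega\ \partial_{\mathbf n}p_l\,|d\zeta| .
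\]
Finally, set
\bel{theta}
\Theta(\alpha)=\sum_{n\in\Z^g}e^{-n\cdot Ln+n\cdot\alpha},\qquad
\alpha_l(\kappa)=2d_l\kappa-2\ln\kappa+\gamma_l+i\pi\frac{1-\sigma_l}2 .
\ee

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and let $\cE_j$ be regular. Then, for every compactly supported continuous function $\chi$ on $\C$,
\[
\lim_{K\to+\infty}\Big(\sum_{\kappa\in\mathrm{Res}_j}\chi(\kappa-K)-\sum_{\Theta(\alpha(\kappa))=0}\chi(\kappa-K)\Big)=0,
\]
both sums being taken with multiplicities.
\end{theorem}

The theorem and the next two corollaries are proved in Section \ref{ss44}.

\begin{corollary}\label{weyl}
Under the same assumptions, there is a constant $C$ such that for all $M\ge1$
\[
\limsup_{K\to+\infty}\big|\#\{\kappa\in\mathrm{Res}_j:\ |\kappa-K|\le M\}-(\nu\cdot L\nu)\,M^2\big|\le CM .
\]
In particular, infinitely many resonances accumulate at $\cE_j$, whatever the signs $\sigma_l$.
\end{corollary}

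When $g=1$, the quantities $L,\nu,d,\gamma,\sigma$ are numbers.

\begin{corollary}\label{lattice}
Assume in addition that $g=1$. For each $m\in\Z$ and all large integers $n$ there is a simple resonance
\bel{knm}
\kappa_{n,m}=\frac1d\Big[\Big(n+\frac12\Big)L+\ln\frac n\nu-\frac\gamma2+i\pi\Big(m+\frac{1+\sigma}4\Big)\Big]+o(1),\qquad n\to\infty .
\ee
For each $M$, every resonance with $|\im\kappa|\le M$ and $\re\kappa$ large is one of these.
\end{corollary}

\subsection{Results for the spectral shift function}

\begin{theorem}\label{thm3}
Assume \eqref{hyp} with $g=1$, and let $\cE_j$ be regular.
\begin{enumerate}
\item[{\rm1.}] If $V\ge0$, then $\xi(E)$ has a finite limit as $E\uparrow\cE_j$.
\item[{\rm2.}] If $V\le0$, then $0\le-\im\kappa_{n,0}=O(n^{-\infty})$ for $n\ge n_0$, with $n_0$ large. Thus the resonances $z_n=\cE_j-\exp(-\kappa_{n,0}^2)$ lie on the sheet adjacent to the physical half-plane and approach $\cE_j$ from the left, tangentially to the real axis. There is a constant $\xi_j$ such that
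\bel{BW}
\xi(E)=\xi_j-\sum_{n\ge n_0}\frac1\pi\int_{-\infty}^E\frac{|\im z_n|}{|t-z_n|^2}\,dt+o(1),\qquad E\uparrow\cE_j .
\ee
If $z_n$ is real, the $n$-th term is understood as $\mathbf 1_{(z_n,\infty)}(E)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{twoterm}
Let $\Omega$ be as in \eqref{hyp} with $g=1$. Let $V$ be any measurable function with $-C\mathbf 1_\Omega\le V\le-C^{-1}\mathbf 1_\Omega$ for some $C\ge1$. Then, for every $j$,
\[
-\xi(\cE_j-\lambda)=\nu\,|\ln\lambda|^{1/2}-\frac1{2L}\ln|\ln\lambda|+O(1),\qquad\lambda\downarrow0 .
\]
\end{corollary}

Both statements are proved in Section \ref{s5}.

\medskip\noindent\textbf{Remarks}
\begin{enumerate}
\item A strip $|\im\kappa|\le M$ corresponds roughly to $|\arg(\cE_j-z)|\le2M|\ln|\cE_j-z||^{1/2}$. Near $\cE_j$ it contains any given finite union of sheets. So for $g=1$ and $V\ge0$ the resonances accumulate at a regular threshold, although no finite union of sheets contains infinitely many of them near it.
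\item For $g=1$, the domain $U$ is conformally equivalent to $\{e^{-L}<|w|<1\}$. The lattice \eqref{knm} has periods $L/d$ and $i\pi/d$, so the resonances determine the conformal type of $U$. For a disc of radius $r$ centred at distance $a$ from the edge, $\cosh L=a/r$ and $d=(a^2-r^2)^{1/2}$.
\item For $j=g=1$ and $V\le0$, the set $\mathrm{Res}_1$ is symmetric under conjugation, so the $\kappa_{n,0}$ are real. Then \eqref{knm} gives the individual discrete eigenvalues studied in \cite{BMR}, up to a shift of the index.
\item We do not treat $|\im\kappa|$ comparable to $\re\kappa$, the exceptional coupling constants, potentials that vanish on the boundary of their support, obstacles, or the SSF above the threshold.
\end{enumerate}

Scalar products are linear in the first factor. The letters $c,C$ denote positive constants that may change from line to line, and $W^m$ denotes the $L^2$ Sobolev space of order $m$.

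\section{Continuation of the resolvent}\label{s3}

\subsection{Spectral properties of $h(k)$ for complex $k$}

The family $h(k)$, $k\in\C$, is entire of type (A) and has Hilbert--Schmidt resolvents. Put $\beta=(z-1)/2$ and let $D_\beta$ be the parabolic cylinder function. The solutions of $-f''+(x-k)^2f=zf$ in $L^2(\R_+)$ are the multiples of $D_\beta(\sqrt2(x-k))$. Hence $z$ is in the spectrum of $h(k)$ exactly when the entire function
\[
\mathcal W(k,z)=D_\beta(-\sqrt2\,k)
\]
vanishes. We use the following classical formulas \cite[\S\S12.2, 12.9]{DLMF}. As $t\to\infty$ with $0\le\pm\arg t\le\pi/2$, locally uniformly in $\beta$,
\bel{pcf}
\begin{aligned}
D_\beta(t)&=t^\beta e^{-t^2/4}\big(1+O(t^{-2})\big),\\
D_\beta(-t)&=e^{\mp i\pi\beta}D_\beta(t)+\frac{\sqrt{2\pi}}{\Gamma(-\beta)}\,t^{-\beta-1}e^{t^2/4}\big(1+O(t^{-2})\big).
\end{aligned}
\ee

\begin{lemma}\label{zeros}
The zeros of $\mathcal W(\cdot,z)$ are simple. Each of them can be continued holomorphically in $z$ along every path in $\C\setminus\cE$.
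\end{lemma}

\begin{proof}
A nontrivial solution of a second order linear equation has no double zero. By the implicit function theorem, the continuation of a zero $k$ can stop at a point $z_*\notin\cE$ only if $|k|\to\infty$ there. Suppose this happens, and put $t=\sqrt2\,k$. By the first formula in \eqref{pcf}, eventually $\re t>0$. By the second,
\[
t^{-2\beta-1}e^{t^2/2}=-e^{\mp i\pi\beta}\,\Gamma(-\beta)(2\pi)^{-1/2}\big(1+O(t^{-2})\big).
\]
Since $\Gamma(-\beta)$ is finite and nonzero at $z_*$, $\arg t$ tends to one of $\pm\pi/4$, and the right side has a nonzero limit. Its continuous logarithm $t^2/2-(2\beta+1)\ln t$ is therefore bounded. This contradicts $|t|\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss32}

We deform the contour of integration in $k$, as is done for periodic operators in \cite{Ge}. Define $\iota_k:L^2(\R_+)\to L^2(\Hp)$ by $\iota_kf=(2\pi)^{-1/2}\chi e^{iky}f(x)$. It is bounded and entire in $k$. Call a germ at $z_0\in\C\setminus\cE$ \emph{admissible} if it has the form
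\bel{germ}
\chi\,\mathcal F^*\!\int^\oplus_{|k|>k_1}(h(k)-z)^{-1}dk\ \mathcal F\chi+\int_{\mathfrak c}\iota_k(h(k)-z)^{-1}\iota_{\bar k}^*\,dk .
\ee
Here $k_1$ is so large that the spectra of $h(k)$, for real $|k|\ge k_1$, stay at a positive distance from $z_0$; this is possible by \eqref{bands}. The chain $\mathfrak c$ runs from $-k_1$ to $k_1$ and avoids the zeros of $\mathcal W(\cdot,z_0)$. Since $\chi H_0^{-1}$ is Hilbert--Schmidt, \eqref{germ} is holomorphic with Hilbert--Schmidt values, and its derivative is holomorphic with trace class values. For $\im z_0>0$ the germ of $\chi(H_0-z)^{-1}\chi$ is admissible.

Given $z_0\notin\cE$, fix one admissible germ at $z_0$ and a disc $\mathcal B\subset\C\setminus\cE$ about $z_0$ on which the same $k_1$ and $\mathfrak c$ can be used. By the residue theorem, any admissible germ at any point of $\mathcal B$ differs from the fixed one by an integer combination of integrals over small circles about finitely many zeros of $\mathcal W$. By Lemma \ref{zeros}, these zeros extend holomorphically to $\mathcal B$ and never meet other zeros. So the germ extends to all of $\mathcal B$ and stays admissible. Covering a path by finitely many such discs, we can continue along every path, and the monodromy theorem gives the first assertion.

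Apply it with $|\chi|+|V|^{1/2}$ in place of $\chi$. The other assertions then follow from the analytic Fredholm theorem and the identities
\begin{gather*}
(H-z)^{-1}=(H_0-z)^{-1}-(H_0-z)^{-1}|V|^{1/2}\cT(z)^{-1}|V|^{1/2}(H_0-z)^{-1},\\
\cT(z)^{-1}=\sigma-\sigma|V|^{1/2}(H-z)^{-1}|V|^{1/2}\sigma,
\end{gather*}
which hold for $\im z>0$. \qed

\subsection{Analysis of $T$ near a threshold}\label{ss33}

Assume \eqref{hyp}. Put $q=j-1$, and fix $M\ge1$ and $0<\delta<\min_{\ov\Omega}x$. The $j$-th normalized Hermite function is $\varphi_j(t)=A_j\mathsf H(t)e^{-t^2/2}$, where $\mathsf H$ is monic of degree $q$ and $A_j^2=2^q/(\sqrt\pi\,q!)$.

Let $Y$ be the space of holomorphic functions in $W^q(\Omega)$. Define $\cD:Y\to L^2(\Omega)$ by
\[
\cD F=|V|^{1/2}e^{-x^2/2}\sum_{m=0}^q\frac{\mathsf H^{(m)}(-x)}{m!}F^{(m)} .
\]
Then
\bel{De}
|V|^{1/2}e^{iky}\varphi_j(x-k)=(-1)^qA_je^{-k^2/2}\,\cD e^{k\zeta}.
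\ee
Applying $\bar\partial^q$ to the sum in the definition gives a nonzero multiple of $F$, so $\cD$ is injective. The terms with $m<q$ are compact by Rellich's theorem. Hence
\bel{Dequiv}
c\|F\|_Y\le\|\cD F\|\le C\|F\|_Y .
\ee
By Runge's theorem and the smoothness of $\partial\Omega$, polynomials are dense in $Y$. Differentiation in $k$ shows that the span of the $e^{k\zeta}$, with $k$ in any segment, is dense too. Thus $\cM=\cD Y$ by \eqref{De}. In particular $\sigma$ commutes with $P$.

The next lemma extends the band asymptotics of \cite{HPS} to complex $k$.

\begin{lemma}\label{strip}
For $k_0$ large, $E_j$ and $\psi_j$ extend holomorphically to $\{\re k>k_0-2M,\ |\im k|<2M\}$. There
\begin{gather*}
|V|^{1/2}e^{iky}\psi_j(x;k)=A(k)e^{-k^2/2}\Psi_k,\qquad \Psi_k=\cD e^{k\zeta}+B_k,\\
E_j(k)-\cE_j=A(k)^2e^{-k^2}\mu_\infty(k),
\end{gather*}
with $A$ real for real $k$. As $\re k\to\infty$, we have $A(k)^2\to A_j^2$, $\mu_\infty(k)=2k^{2j-1}(1+o(1))$, and $B_k=O(e^{-\delta\re k})$ in $C^\infty(\ov\Omega)$.
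\end{lemma}

\begin{proof}
Write a suitable constant multiple of $D_{q+\varepsilon/2}(\sqrt2\,t)$ as $\varphi_j(t)+\varepsilon\theta(t,\varepsilon)$, with $\theta$ entire. Let $|\varepsilon|\le1$, and let $\im t$ and $\im k$ be bounded. Formulas \eqref{pcf} and the maximum principle in $\varepsilon$ give
\bel{th}
|\theta(t,\varepsilon)|\le C\langle t\rangle^Ce^{-|\re t|\re t/2},\qquad
\theta(-k,\varepsilon)=\theta_0(\varepsilon)k^{-j-\varepsilon/2}e^{k^2/2}\big(1+O(k^{-2})\big).
\ee
Here $\theta_0$ is a zero-free multiple of $1/(\varepsilon\Gamma(-q-\varepsilon/2))$, so it has no zeros in $|\varepsilon|\le1$. By Rouch\'e's theorem, $\varphi_j(-k)+\varepsilon\theta(-k,\varepsilon)$ has exactly one zero $\varepsilon(k)$ in the unit disc. This zero is holomorphic in $k$, is $O(k^Ce^{-k^2})$, and equals $E_j(k)-\cE_j$ for real $k$. Inserting $1/\Gamma(-q-\varepsilon/2)\sim(-1)^{q+1}q!\,\varepsilon/2$ in \eqref{pcf} gives
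\[
\varepsilon(k)=2A_j^2k^{2j-1}e^{-k^2}(1+o(1)).
\]
By \eqref{th}, $\varepsilon(k)\theta(\cdot-k,\varepsilon(k))\to0$ in $L^2(\R_+)$. By a shift of contour, $\int_0^\infty\varphi_j(x-k)^2dx\to1$. Thus $\psi_j$ is $\pm1+o(1)$ times $\varphi_j(x-k)+\varepsilon(k)\theta(x-k,\varepsilon(k))$. The first summand is given by \eqref{De}. By \eqref{th}, the second is $O(|k|^C|e^{-k^2/2}|e^{-\re x\,\re k})$ for $x$ in a bounded complex set. Cauchy's estimates now give the bound on $B_k$.
\end{proof}

Write $\kappa=K+\tau$, with $K$ real and large and $|\tau|\le M$. For $s\ge k_0$ put
\bel{mu}
\mu(s)=\mu_\infty(s+\tau)+A(s+\tau)^{-2}e^{(s-K)(s+K+2\tau)} .
\ee
Take $k_0\ge2M$ large and set $\eta=1/(4M)$. For $s\le K$, the second term is $O(e^{-K(K-s)})$. For $K\le s\le K+\eta$, both terms have argument at most $\pi/3$ in modulus. For $s\ge K+\eta$, the second term dominates. Hence, uniformly in $\tau$,
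\bel{muprop}
\begin{aligned}
&\mu(s)/\mu_\infty(s+\tau)\to1\ \text{ uniformly on }[k_0,K],\text{ with error }O(e^{-K})\text{ on }[k_0,K/2],\\
&|\arg\mu|\le\pi/3\ \text{ on }[k_0,K+\eta],\qquad |\mu(s)|\ge c\big(s^{2j-1}+e^{s(s-K)}\big)\ \text{ on }[k_0,\infty).
\end{aligned}
\ee

\begin{proposition}\label{decomp}
For $K$ large and $|\tau|\le M$,
\bel{Tdec}
T(\kappa)=R(\tau)+O(e^{-K})+\frac1{2\pi}\int_{k_0}^\infty\langle\,\cdot\,,\Psi_{s+\bar\tau}\rangle\Psi_{s+\tau}\frac{ds}{\mu(s)},
\ee
where $R(\tau)$ is compact and holomorphic in $\tau$. The compact operator
\[
T^\circ(\tau)=R(\tau)+\frac1{2\pi}\int_{k_0}^\infty\langle\,\cdot\,,B_{s+\bar\tau}\rangle B_{s+\tau}\frac{ds}{\mu_\infty(s+\tau)}
\]
satisfies $P^\perp T^\circ(\tau)P^\perp=T^\perp$. Its adjoint maps $W^m(\Omega)$ to $W^{m+2}(\Omega)$ for all $m\ge0$, uniformly in $\tau$. Finally, $T(\bar\kappa)^*-T(\kappa)=Q(z)$ is a sum of $j-1$ rank one operators whose factors lie in $C^\infty(\ov\Omega)$ and depend analytically on $z$ in a full neighbourhood of $\cE_j$.
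\end{proposition}

\begin{proof}
Let $\Pi$ be the spectral projection onto the part $k>k_0$ of the $j$-th band. Put $R_0(z)=|V|^{1/2}(H_0-z)^{-1}(I-\Pi)|V|^{1/2}$. Each band $l<j$ crosses the level $\cE_j$ once, transversally. Deforming the $k$-contour near these $j-1$ points continues $R_0$ from $\im z>0$ to a full neighbourhood of $\cE_j$. The difference $Q(z)=R_0(\bar z)^*-R_0(z)$ is the sum of the corresponding residue terms.

For real $\kappa$, Lemma \ref{strip} gives
\[
T(\kappa)=R_0(z)+\frac1{2\pi}\int_{k_0}^\infty\frac{\langle\,\cdot\,,\Psi_{\bar k}\rangle\Psi_k}{\mu_\infty(k)+A(k)^{-2}e^{k^2-\kappa^2}}\,dk .
\]
The integral is self-adjoint, so the last assertion follows by analytic continuation. Split the path of integration into $[k_0,k_0+\tau]$ and $\tau+[k_0,\infty)$. By \eqref{muprop}, both pieces are holomorphic in $|\tau|\le M$, so the formula persists for complex $\tau$. This gives \eqref{Tdec} with
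\[
R(\tau)=R_0(\cE_j)+\frac1{2\pi}\int_{k_0}^{k_0+\tau}\langle\,\cdot\,,\Psi_{\bar k}\rangle\Psi_k\frac{dk}{\mu_\infty(k)} .
\]
Since $P^\perp\Psi_k=P^\perp B_k$, dominated convergence gives $P^\perp T(\kappa)P^\perp\to P^\perp T^\circ(\tau)P^\perp$. The limit is independent of $\tau$ by Cauchy's theorem.

The operator $T^\circ(\tau)-R_0(\cE_j)$ has a smooth kernel. The construction of $R_0$, carried out with a larger cut-off, shows that $R_0(\cE_j)^*u=|V|^{1/2}v|_\Omega$, where $v\in W^2_{\rm loc}(\Hp)$ solves $(H_0-\cE_j)v=(I-\Pi)|V|^{1/2}u$. The range of $\Pi$ consists of smooth functions. So the gain of two derivatives in $\Omega$ is elliptic regularity for transmission problems \cite[Theorem 4.20]{McL}.
\end{proof}

\section{Asymptotic distribution of the resonances}\label{s4}

\subsection{Toeplitz operators and the theta function}

The function $G+\sum\nu_lp_l$ has no flux through any $\Gamma_m$, $m\ge1$, and the fluxes of the $p_l$ lie in $2\pi\Z$. So there are holomorphic functions $\cG,\Phi_l$ on $U$, smooth up to $\partial U$, with
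\[
\re\cG=G+\sum\nu_lp_l,\qquad|\Phi_l|=e^{-p_l}.
\]
We have $\re\cG=0$ on $\Gamma_0$ and $\re\cG=d_l$ on $\Gamma_l$. By reflection, $\cG-\zeta$ and $\Phi_l$ are holomorphic at $\infty$.

Let $\cA$ consist of the holomorphic functions on $U$ that are smooth on $\ov U\cup\{\infty\}$ and vanish at $\infty$. The Hardy space $\cH^2$ is the closure of $\cA$ in $L^2(\partial U,|d\zeta|)$. It is conformally invariant, under $f\mapsto(f\circ\phi)\sqrt{\phi'}$. If $\mathbf t=d\zeta/|d\zeta|$ is the unit tangent, then \cite[Chapters 4, 12]{Bell}
\bel{hardy}
L^2(\partial U)\ominus\cH^2=\{\ov{f\mathbf t}:\ f\in\cH^2\}.
\ee
The Toeplitz operator with symbol $w$ is the operator on $\cH^2$ with form $\int_{\partial U}wf\bar a\,|d\zeta|$. For $\alpha\in\C^g$, put $\alpha_0=0$ and let $S(\alpha)$ have symbol $e^{\alpha_l}$ on $\Gamma_l$, $0\le l\le g$. Toeplitz operators with continuous symbols multiply modulo compact operators \cite{Ab}. Hence $S(\alpha)$ is Fredholm, and its index is zero because $S(0)=I$.

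Any holomorphic family $S$ of Fredholm operators of index zero can locally be turned into an invertible family $\hat S$ by adding a holomorphic finite rank operator. We call $\det(S\hat S^{-1})$ its \emph{local determinant}. It is well defined up to a zero-free holomorphic factor.

The first part of the next proposition is close to results in \cite{Hej,Fay,Cl}. We prove it because we need the exact argument of $\Theta$ and the multiplicities. The proof of the second part adapts an idea from the theory of the KP hierarchy \cite{SW}.

\begin{proposition}\label{toep}
The local determinant of $S(\alpha)$ is $\Theta(\alpha)$. The function $\Theta$ does not vanish identically on any line $\alpha^0+\C d$.
\end{proposition}

\begin{proof}
Map $U$ conformally onto a bounded domain with analytic boundary, keeping the same notation. Let $X$ be its Schottky double, a compact Riemann surface of genus $g$. By \eqref{hardy}, $f\in\ker S(\alpha)$ exactly when
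\bel{glue}
e^{\alpha_l}f\,\mathbf t=\ov{f_2}\quad\text{on }\Gamma_l,\quad0\le l\le g,
\ee
for some $f_2\in\cH^2$. This says that $(f,\ov{f_2})$ is a holomorphic section of the line bundle $\cL_\alpha$ on $X$ with transition functions $e^{\alpha_l}\mathbf t$. Since $\mathbf t^2=d\zeta/d\bar\zeta$, the bundle $\cL_0$ is a square root of the canonical bundle.

Take $\Gamma_1,\dots,\Gamma_g$ as $a$-cycles, and the doubles of disjoint arcs from $\Gamma_0$ to the $\Gamma_l$ as $b$-cycles. The forms $d\ln\Phi_l/(2\pi i)$ extend to the normalized holomorphic differentials of $X$, with period matrix $iL/\pi$. So $\Theta(\alpha)$ is the Riemann theta function of $X$ at $\alpha/(2\pi i)$, and $\cL_\alpha\otimes\cL_0^{-1}$ is the point $\pm\alpha/(2\pi i)$ of the Jacobian. The sign is immaterial, as $\Theta$ is even. We record that
\bel{quasi}
\Theta(\alpha+2Ln+2\pi in')=e^{n\cdot Ln+n\cdot\alpha}\Theta(\alpha),\qquad n,n'\in\Z^g .
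\ee

Riemann's vanishing and singularity theorems \cite[\S2.7]{GH} state the following. For a certain square root of the canonical bundle, the dimension of the space of sections of its twist by a point of the Jacobian is the order of the theta function at that point. This order is one on the zero set, outside a set of codimension at least two in the Jacobian. Two square roots differ by a half period. Hence, for some $\epsilon,\epsilon'\in\{0,1\}^g$,
\[
\dim\ker S(\alpha)=\text{the order of }\Theta\text{ at }\alpha+L\epsilon+i\pi\epsilon' .
\]

\emph{The half period is zero.} For real $\alpha$ we have $S(\alpha)>0$, so the real function $\Theta(\cdot+i\pi\epsilon')$ has no zero on $\R^g$. By \eqref{quasi} it would change sign if $\epsilon'\ne0$. Thus $\epsilon'=0$.

Suppose $\epsilon_l=1$, and let $\mathbf e_l$ be the $l$-th basis vector. The substitution $n\mapsto\epsilon-n$ shows that $\Theta(L\epsilon+i\pi\mathbf e_l)=0$. So \eqref{glue} has a nonzero solution with all $e^{\alpha_m}=\pm1$. Replacing $f$ by $f+f_2$ or $i(f-f_2)$, we may assume $f_2=f\ne0$. Then $f^2\mathbf t=\pm|f|^2$ on the boundary, so $f^2d\zeta$ extends to a holomorphic differential on $X$. The winding number of $\mathbf t$ on each boundary curve is odd, so $f$ has a zero on each of these $g+1$ curves. The differential then has at least $2g+2>2g-2$ zeros, which is impossible. Thus $\epsilon=0$.

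\emph{Multiplicities.} We now know that the local determinant and $\Theta$ have the same zero set. At a point where $\Theta$ has order one, let $f$ span $\ker S(\alpha)$ and let $f^\vee$ span $\ker S(\alpha)^*=\ker S(\bar\alpha)$. The gradient of the local determinant is a nonzero multiple of the vector with entries $\int_{\Gamma_l}e^{\alpha_l}f\ov{f^\vee}|d\zeta|$, $1\le l\le g$. By \eqref{glue},
\[
e^{\alpha_l}f\ov{f^\vee}\,|d\zeta|=ff_2^\vee\,d\zeta=\ov{f_2f^\vee\,d\zeta}\quad\text{on }\Gamma_l,\quad 0\le l\le g .
\]
So these entries are the $a$-periods of a nonzero holomorphic differential on $X$, and they do not all vanish. The quotient of the local determinant by $\Theta$ is therefore holomorphic and zero-free outside a set of codimension two, hence everywhere.

\emph{Lines.} Suppose $\cL_{\alpha^0+2\tau d}$ has a nonzero section for every $\tau$. Near a generic $\tau$ we can choose a holomorphic family $(f,f_*)$ of nonzero sections whose order of vanishing $m\ge0$ at the point $\infty\in\Gamma_0$ is constant. Differentiate the relation $e^{\alpha^0_l+2\tau d_l}f\mathbf t=f_*$ in $\tau$, and use $2d_l=\cG+\ov\cG$ on $\Gamma_l$, with $d_0=0$. We find that
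\[
(f,f_*)\longmapsto\big(\partial_\tau f+\cG f,\ \partial_\tau f_*-\ov\cG f_*\big)
\]
maps families of meromorphic sections to such families. It lowers the order at $\infty$ by exactly one and creates no other pole. Iterating, we get $m+g+1$ independent sections with a pole of order at most $g$ at $\infty$. The bundle has degree $g-1$, so by Riemann--Roch this space has dimension $g$. This is a contradiction.
\end{proof}

For $r\in(0,\infty)^g$ and $\tau\in\C$, let $S_\tau$ be the Toeplitz operator with symbol
\[
w_\tau=\omega\ \text{ on }\Gamma_0,\qquad w_\tau=\sigma_lr_le^{2\tau x}\omega\ \text{ on }\Gamma_l,\ l\ge1 .
\]
Put $\gamma_0=0$. By Green's formula and the definition of $\gamma$, the bounded harmonic function equal to $\ln\omega-\gamma_l$ on each $\Gamma_l$ has no fluxes. It therefore equals $2\re v$, with $v$ holomorphic and bounded in $U$. With $v_\tau=v+\tau(\zeta-\cG)$ we obtain
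\bel{Stau}
\langle S_\tau f,a\rangle=\langle S(\alpha^0+2\tau d)e^{v_\tau}f,\,e^{v_{\bar\tau}}a\rangle,\qquad
\alpha_l^0=\ln r_l+\gamma_l+i\pi\frac{1-\sigma_l}2 .
\ee
Hence the local determinant of $S_\tau$ is $\Theta(\alpha^0+2\tau d)$, and it is not identically zero.

\subsection{Estimates near the boundary}

For each large $K$ choose $n\in\Z^g$ so that the numbers
\[
r_l=K^{-2}e^{2(Kd-Ln)_l}
\]
stay in a fixed compact subset of $(0,\infty)$. Then $n=K\nu+O(\ln K)$. We shall compare all solutions with the zero-free holomorphic function
\[
Z=K^{1/2-j}e^{K\cG}\prod_l\Phi_l^{n_l}\quad\text{on }U.
\]
It satisfies
\bel{Z}
\ln|Z|=KG+O(\ln K),\qquad |Z|^2=K^{1-2j}\ \text{ on }\Gamma_0,\qquad|Z|^2=r_lK^{1-2q}\ \text{ on }\Gamma_l,\ l\ge1 .
\ee
Moreover, $\varpi:=Z'/(KZ)\to2\partial G$ in $C^\infty(\ov U\cup\{\infty\})$, so $|\varpi|\to\rho$ on $\partial U$.

Let $a$ be holomorphic on the outer side of $\partial\Omega$ and smooth up to $\partial\Omega$. We denote the Cauchy integral
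\[
\frac1{2\pi i}\int_{\partial\Omega}\frac{Z(\zeta')a(\zeta')}{\zeta'-\zeta}\,d\zeta'
\]
by $\cC a$ for $\zeta\in\Omega$ and by $\cC^-a$ for $\zeta\notin\ov\Omega$. The function $\cC a$ continues holomorphically across $\partial\Omega$ as $Za+\cC^-a$.

\begin{lemma}\label{inner}
The following hold as $K\to\infty$, uniformly for $|\tau|\le M$ and for $a$ in bounded subsets of $C^\infty$. Here $F$ is any function holomorphic in $\Omega$ and smooth on $\ov\Omega$.
\begin{enumerate}
\item[{\rm1.}] $\cC a$ is bounded in $Y$ and tends weakly to zero, and $\cC^-a=O(K^{-\infty}\langle\zeta\rangle^{-1})$.
\item[{\rm2.}] For every $a\in C^\infty(\partial\Omega)$, holomorphic or not,
\[
\Big|\int_{\partial\Omega}\frac FZ\,a\,|d\zeta|\Big|\le\big(C\|a\|_{L^2(\partial\Omega)}+O(K^{-1})\big)\|F\|_Y .
\]
\item[{\rm3.}] $\displaystyle\big\langle\cD(e^{\tau\zeta}F),\cD(e^{\bar\tau\zeta}\cC a)\big\rangle_{L^2(\Omega_l)}=r_l\int_{\Gamma_l}e^{2\tau x}\omega\,\frac FZ\,\bar a\,|d\zeta|+o(1)\|F\|_Y$.
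\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\cG$, $\Phi_l$ and $a$ smoothly to a thin collar inside $\Omega$, with $a=0$ near the inner edge of the collar and beyond it. This extends $Z$ and $\varpi=\partial Z/(KZ)$. In the collar, $|\varpi|\ge c$ and
\bel{collar}
|Z|\le CK^{1/2-q}e^{-cK\operatorname{dist}(\zeta,\partial\Omega)},\qquad\text{so that}\quad\|Z\|_{L^2}\le CK^{-q}.
\ee
The $\bar\partial$-derivatives of the extensions vanish to infinite order on $\partial\Omega$. So $\mathbf 1_\Omega\bar\partial(Za)$ is $O(K^{-\infty})$ in $C^\infty(\C)$. The Cauchy--Pompeiu formula gives the bound on $\cC^-a$, and it gives $\cC a=Za+O(K^{-\infty})$ in $C^\infty(\ov\Omega)$. Together with \eqref{collar}, this proves part 1.

Next let $a$ be any smooth function supported in the collar. We have $\bar\partial(F\ov Z)=K\ov\varpi F\ov Z$. Since $|Z|$ is constant on $\Gamma_l$, the outward normal of $\Omega_l$ is $\ov\varpi/|\varpi|$. Stokes' formula, \eqref{Z} and \eqref{collar} give
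\bel{stokes}
K^q\int_{\Omega_l}F\,\ov Z\,a\,dx\,dy=\frac{r_l}2K^{-q}\int_{\Gamma_l}\frac FZ\,\frac a{|\varpi|}\,|d\zeta|+O(K^{-1})\|F\|_{L^2(\Omega)} .
\ee
Put $I_m(a)=\int_{\Gamma_l}Z^{-1}F^{(m)}a\,|d\zeta|$. Applying \eqref{stokes} to $F^{(m)}$ gives $I_m(a)=O(K^q)\|F\|_Y$ for $m\le q$. Integration by parts along $\Gamma_l$ gives
\[
I_m(a)=K^{-1}I_{m+1}(a/\varpi)+K^{-1}I_m(a_1),
\]
with $a_1$ bounded in $C^\infty$. We apply this up to $q-m+1$ times, leaving each term alone once it has reached order $q$, and obtain
\bel{parts}
I_m(a)=K^{m-q}I_q(\varpi^{m-q}a)+O(K^{m-1})\|F\|_Y=O(K^m)\|F\|_Y,\qquad0\le m\le q .
\ee
Part 2 follows from \eqref{parts} with $m=0$, from \eqref{stokes} for $F^{(q)}$, and from the bound $K^q\|Za\|_{L^2(\Omega)}\le C\|a\|_{L^2(\partial\Omega)}+O(K^{-1})$.

For part 3, note that
\[
\cD(e^{\bar\tau\zeta}\cC a)=|V|^{1/2}e^{-x^2/2}e^{\bar\tau\zeta}(K\varpi)^qZa+O(K^{-1})\quad\text{in }L^2(\Omega).
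\]
Pair this with $\cD(e^{\tau\zeta}F)$ and use \eqref{stokes} and \eqref{parts}. The terms containing $F^{(m)}$ with $m<q$ are $O(K^{-1})\|F\|_Y$. Up to the same error, the term containing $F^{(q)}$ equals
\[
\frac{r_l}2\int_{\Gamma_l}|V|e^{-x^2}e^{2\tau x}|\varpi|^{2q-1}\,\frac FZ\,\bar a\,|d\zeta| .
\]
By part 2 we may replace $|\varpi|$ by $\rho$, and $2q-1=2j-3$.
\end{proof}

On $\Gamma_0$ we use the Fourier transform $\hat f(s)=\int e^{-isy}f(iy)\,dy$. Since $x-G$ is positive in $U$ and vanishes on $\Gamma_0$, Hopf's lemma gives $\rho<1$ on $\Gamma_0$. Also $\rho\to1$ at infinity. Put $c_0=\frac12\min_{\Gamma_0}\rho$.

\begin{lemma}\label{outer}
Let $a\in C^\infty(\Gamma_0\cup\{\infty\})$ vanish at $\infty$. For every $N$, uniformly for $a$ in bounded sets,
\bel{nonstat}
|\widehat{Za}(s)|\le C_N(K+|s|)^{-N},\qquad s\le c_0K .
\ee
If $\mathsf m(s)=s^{2j-1}\mathbf 1_{[c_0,1]}(s)$, then $Z^{-1}\mathsf m(-i\partial_y/K)Za\to\rho^{2j-1}a$ in $L^2(\Gamma_0)$.
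\end{lemma}

\begin{proof}
On $\Gamma_0$ the modulus of $Z$ is constant, and its phase has derivative $K\varpi$. For $s\le c_0K$ we have $K\varpi-s\ge c(K+|s|)$. All derivatives of $a$ and $\varpi$ of positive order are integrable, so repeated integration by parts gives \eqref{nonstat}.

The self-adjoint operators $Z^{-1}(-i\partial_y/K)Z=-i\partial_y/K+\varpi$ converge to multiplication by $\rho$ in the strong resolvent sense. The bounded function $\mathsf m$ is continuous except at $c_0$ and $1$, and $\rho$ takes neither value. The second assertion follows.
\end{proof}

\subsection{A compactness argument}

For $u\in L^2(\Omega)$ and $\kappa=K+\tau$ define
\bel{defF}
\hat F(s)=\mathbf 1_{s\ge k_0}\frac{\langle u,\Psi_{s+\bar\tau}\rangle}{\mu(s)},\qquad
F(\zeta)=\frac1{2\pi}\int e^{s\zeta}\hat F(s)\,ds,\qquad
\|u\|_\kappa^2=\|u\|^2+\int|\mu||\hat F|^2ds .
\ee
By \eqref{muprop}, $F$ is entire and $\|u\|_\kappa$ is finite. We also use the functional
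\[
\Lambda(\phi)=\langle\cD(e^{\bar\tau\zeta}\phi),u\rangle,\qquad\phi\in Y .
\]
By Lemma \ref{strip},
\bel{Lexp}
\ov{\Lambda(e^{s\zeta})}=\mu(s)\hat F(s)+O(e^{-\delta|s|})\|u\|,\qquad s\in\R .
\ee
Here $\mu\hat F=0$ for $s<k_0$, and the remainder is $-\langle u,B_{s+\bar\tau}\rangle$ for $s\ge k_0$.

Let $a\in\cA$. Then $e^{-K\zeta}\cC a$ is holomorphic in $\Hp$ and is $O(\langle\zeta\rangle^{-1})$ for fixed $K$. By the Paley--Wiener theorem,
\[
\cC a=\frac1{2\pi}\int_{-\infty}^Ke^{s\zeta}\big(\widehat{Za}+\widehat{\cC^-a}\big)(s)\,ds\quad\text{in }\Hp .
\]
Hence \eqref{Lexp}, \eqref{nonstat} and \eqref{muprop} give
\bel{LCa}
\ov{\Lambda(\cC a)}=\frac1{2\pi}\int_{c_0K}^K\mu\hat F\ \ov{\widehat{Za}}\,ds+O(K^{-\infty})\|u\|_\kappa .
\ee
The integral is at most $C\|a\|_{L^2(\Gamma_0)}\|u\|_\kappa$. The remainder is uniform as long as $a$ is bounded in $C^\infty(\Gamma_0\cup\{\infty\})$ and $\|\cC^-a\|_{L^2(\Gamma_0)}=O(K^{-\infty})$.

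We can now estimate $\Lambda$ from either part of $\partial U$. Combining the two estimates moves the problem into the interior of $U$.

\begin{lemma}\label{key}
Let $O$ be a finite union of smooth bounded Jordan domains with disjoint closures, such that $\ov\Omega\subset O$ and $\ov O\subset\Hp$. For every $\phi$ holomorphic near $\ov O$,
\[
|\Lambda(\phi)|\le C_O\,\|u\|_\kappa\,\sup_{\partial O}|\phi/Z| .
\]
\end{lemma}

\begin{proof}
Put $a=\phi/Z$ and assume $\sup_{\partial O}|a|=1$. Let $a_1$ be the Cauchy integral of $a$ over $\partial O$, as a function in $O$. Then $a_2=a-a_1$ extends to an element of $\cA$, equal outside $\ov O$ to minus the same Cauchy integral. Thus $a_1$ is bounded in $C^\infty$ near $\ov\Omega$, and $a_2$ is bounded in $C^\infty(\Gamma_0\cup\{\infty\})$.

By Cauchy's formula, $\phi=\cC a_1+\cC a_2$ in $\Omega$ and $\cC^-a_2=-\cC^-a_1$. By part 1 of Lemma \ref{inner}, $|\Lambda(\cC a_1)|\le C\|u\|$ and $\|\cC^-a_2\|_{L^2(\Gamma_0)}=O(K^{-\infty})$. Then \eqref{LCa} gives $|\Lambda(\cC a_2)|\le C\|u\|_\kappa$.
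\end{proof}

On $\partial O$ we have $|Z|\ge e^{cK}$ by \eqref{Z}. So, for a smaller $c$,
\bel{low}
|\Lambda(e^{s\zeta})|\le Ce^{-cK}\|u\|_\kappa,\qquad0\le s\le cK .
\ee
By \eqref{Tdec}, $T(\kappa)u$ equals $R(\tau)u+\cD(e^{\tau\zeta}F)+\frac1{2\pi}\int\hat F(s)B_{s+\tau}\,ds$ up to $O(e^{-K})\|u\|$. In the last integral the range $s>cK$ is exponentially small. For $s\le cK$ we compute $\hat F$ from \eqref{Lexp}, \eqref{low} and \eqref{muprop}. The result is
\bel{star}
\cT(\kappa)u=\sigma u+T^\circ(\tau)u+\cD(e^{\tau\zeta}F)+O(e^{-cK})\|u\|_\kappa .
\ee

In the next proposition $K\to\infty$ along a sequence for which $r$ and $\tau$ converge, and $w_\tau$ is formed with their limits.

\begin{proposition}\label{compact}
Let $\cE_j$ be regular and $b\in\cA$. Suppose that $u=u_K$ satisfies
\[
\|u\|_\kappa\le C,\qquad\cT(\kappa)u=\cD(e^{\tau\zeta}\cC b)+o(1)\quad\text{in }L^2(\Omega).
\]
Then, along a subsequence, $F/Z$ converges locally uniformly in $U$ to some $f\in\cH^2$, and for all $a\in\cA$
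\bel{limit}
\lim\big\langle u,\cD(e^{\bar\tau\zeta}\cC a)\big\rangle=\int_{\Gamma_0}w_\tau f\bar a\,|d\zeta|=\int_{\partial\Omega}w_\tau(b-f)\bar a\,|d\zeta| .
\ee
If $b=0$ and $f=0$, then $\|u\|_\kappa\to0$ along this subsequence.
\end{proposition}

\begin{proof}
\emph{Step 1: $u$ tends weakly to zero.} By \eqref{low}, any weak limit point of $u$ lies in $\cM^\perp$. Apply $P^\perp$ to \eqref{star}. Since $\cT(\kappa)u$ tends weakly to zero, the limit point lies in $\ker(\sigma+T^\perp)=\{0\}$. As $T^\circ$ is compact, \eqref{star} becomes
\bel{uF}
u=\sigma\,\cD\big(e^{\tau\zeta}(\cC b-F)\big)+o(1).
\ee
In particular, $F$ is bounded in $Y$ by \eqref{Dequiv}.

\emph{Step 2: boundary values.} By part 2 of Lemma \ref{inner}, a subsequence of $F/Z$ converges as distributions on $\partial\Omega$ to some $f\in L^2(\partial\Omega)$. On $\partial\Omega$ we have $\cC b/Z=b+O(K^{-\infty})$. So \eqref{uF} and part 3 of that lemma show that the limit in \eqref{limit} equals the integral over $\partial\Omega$.

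On $\Gamma_0$, let $F^\flat$ have Fourier transform $\mathbf 1_{s>c_0K}\hat F$. By \eqref{muprop} and \eqref{Z}, $F^\flat/Z$ is bounded in $L^2(\Gamma_0)$. Pass to a subsequence and define $f$ on $\Gamma_0$ as its weak limit. By \eqref{nonstat}, $F/Z$ has the same limit when tested against functions in $C^\infty(\Gamma_0\cup\{\infty\})$ that vanish at $\infty$. On $[c_0K,K]$ we have $\mu(s)=2s^{2j-1}(1+o(1))$. So \eqref{LCa} and Lemma \ref{outer} give
\[
\ov{\Lambda(\cC a)}=2\big\langle F^\flat/Z,\ Z^{-1}\mathsf m(-i\partial_y/K)Za\big\rangle_{L^2(\Gamma_0)}+o(1)\longrightarrow\int_{\Gamma_0}\omega f\bar a\,|d\zeta| .
\]
This proves \eqref{limit}.

\emph{Step 3: $f\in\cH^2$.} By Cauchy--Schwarz and \eqref{muprop}, $|F|\le CK^{1/2}e^{Kx}$ for $0\le x\le K/2$. Since $\re\cG-x$ and $p_l$ are $O(|\zeta|^{-1})$, we have $|Z|\ge cK^{1/2-j}e^{Kx}$ for $|\zeta|\ge K/2$. Thus $|F/Z|\le CK^j$ on $\Gamma_0$ and on the half-circle $|\zeta|=K/2$.

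Let $a\in(\zeta+1)^{-j-1}\cA$, and apply Cauchy's theorem to $aF/Z$ in $U\cap\{|\zeta|<K/2\}$. The half-circle and the omitted part of $\Gamma_0$ contribute $O(K^{-1})$. Hence $\int_{\partial U}fa\,d\zeta=0$. Such functions $a$ are dense in $\cH^2$, because $(1+\epsilon\zeta)^{-j-1}\to1$ boundedly as $\epsilon\downarrow0$. So $f\in\cH^2$ by \eqref{hardy}. The same argument with
\[
a(\zeta)=\Big(\frac{\zeta_0+1}{\zeta+1}\Big)^{j+1}\frac1{\zeta-\zeta_0}
\]
gives $F(\zeta_0)/Z(\zeta_0)\to f(\zeta_0)$, locally uniformly in $\zeta_0\in U$.

\emph{Step 4: the case $b=f=0$.} Apply Lemma \ref{key} with $O$ a union of disjoint neighbourhoods of the $\ov\Omega_l$, and with $\phi=\sigma_le^{(\tau-\bar\tau)\zeta}F$ near $\ov\Omega_l$. It gives $\Lambda(\phi)\to0$. By \eqref{uF}, $\Lambda(\phi)=-\|u\|^2+o(1)$. So $\|u\|\to0$. The same lemma gives $\Lambda(F)\to0$, and then \eqref{Lexp} yields
\bel{energy}
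\int\mu|\hat F|^2ds\to0 .
\ee
The function $x-G$ is continuous on $\ov U\cup\{\infty\}$ and vanishes on $\Gamma_0\cup\{\infty\}$. So we can choose a large disc $O$ as in Lemma \ref{key} with $x-G\le\eta/8$ on $\partial O$. That lemma, \eqref{Z} and \eqref{Lexp} give $|\mu\hat F(s)|\le Ce^{\eta K/4+C(s-K)}$ for $s\ge K$. By \eqref{muprop},
\[
\int_{K+\eta}^\infty|\mu||\hat F|^2ds\le C\int_\eta^\infty e^{\eta K/2+(2C-K)t}\,dt\to0 .
\]
On $[k_0,K+\eta]$ we have $|\mu|\le2\re\mu$. Hence \eqref{energy} implies $\int|\mu||\hat F|^2ds\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{ss44}

Take $M$ so large that $\operatorname{supp}\chi\subset\{|\tau|<M\}$. It is enough to argue along a sequence $K\to\infty$ for which $r$ converges. We form $S_\tau$ and $\alpha^0$ with the limit of $r$.

Let $J_\tau b$ and $J'a$ be the orthogonal projections onto $\cH^2$ of $\mathbf 1_{\partial\Omega}w_\tau b$ and $\mathbf 1_{\Gamma_0}\omega a$. Then \eqref{limit} reads
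\bel{limit2}
S_\tau f=J_\tau b,\qquad\lim\big\langle u,\cD(e^{\bar\tau\zeta}\cC a)\big\rangle=\langle f,J'a\rangle .
\ee
An element of $\cH^2$ that vanishes on a boundary curve is zero. So $J'$ is positive and injective on $\cH^2$, and $J'\cA$ is dense. The set $J_\tau\cA$ is also dense, because the restrictions to $\partial\Omega$ of the rational functions in $\cA$ are dense in $L^2(\partial\Omega)$.

Fix $|\tau_0|<M$. By this density, there are finitely many $a_m,b_m\in\cA$ such that
\[
\hat S_\tau=S_\tau+\sum_m\langle\,\cdot\,,J'a_m\rangle J_\tau b_m
\]
is invertible for $\tau$ in a closed disc $\mathcal B$ about $\tau_0$. Put
\[
e_m=\cD(e^{\tau\zeta}\cC b_m),\qquad e_m'=\cD(e^{\bar\tau\zeta}\cC a_m),\qquad\hat\cT=\cT(K+\tau)+\sum_m\langle\,\cdot\,,e_m'\rangle e_m .
\]
The family $\hat\cT$ is holomorphic in $\tau$ and Fredholm of index zero. We claim that for large $K$
\bel{apriori}
\|u\|_\kappa\le C\|\hat\cT u\|,\qquad u\in L^2(\Omega),\ \tau\in\mathcal B .
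\ee
If not, there is a subsequence with $\|u\|_\kappa=1$ and $\hat\cT u\to0$, along which $\tau$ converges and $\langle u,e_m'\rangle\to t_m$. Proposition \ref{compact} applies with $b=-\sum t_mb_m$. By \eqref{limit2}, $t_m=\langle f,J'a_m\rangle$ and $\hat S_\tau f=0$. So $f=0$ and $b=0$, whence $\|u\|_\kappa\to0$. This contradiction proves \eqref{apriori}.

Thus $\hat\cT$ is invertible. The same argument applied to $u=\hat\cT^{-1}e_l$ gives $\hat S_\tau f=J_\tau b_l$. Hence $\langle\hat\cT^{-1}e_l,e_m'\rangle\to\langle\hat S_\tau^{-1}J_\tau b_l,J'a_m\rangle$ uniformly on $\mathcal B$, and
\[
\det\big(\cT\hat\cT^{-1}\big)=\det\big(\delta_{lm}-\langle\hat\cT^{-1}e_l,e_m'\rangle\big)\longrightarrow\det\big(S_\tau\hat S_\tau^{-1}\big).
\]
The left side has the same zeros as $\Delta(K+\tau)$, with the same orders. By \eqref{Stau} and Proposition \ref{toep}, the right side has the same zeros as $\Theta(\alpha^0+2\tau d)\not\equiv0$. Hurwitz's theorem and a partition of unity give
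\bel{conv}
\sum_{\kappa\in\mathrm{Res}_j}\chi(\kappa-K)\longrightarrow\sum_{\Theta(\alpha^0+2\tau d)=0}\chi(\tau).
\ee
Finally, $\alpha(K+\tau)-2Ln\to\alpha^0+2\tau d$ locally uniformly. By \eqref{quasi} and Hurwitz's theorem, the second sum in Theorem \ref{thm2} has the same limit. \qed

\subsection*{Proof of Corollaries \ref{weyl} and \ref{lattice}}

By \eqref{quasi}, the function $\Xi(\alpha)=\ln|\Theta(\alpha)|-\frac14\re\alpha\cdot L^{-1}\re\alpha$ is periodic with respect to a lattice of full rank in $\C^g$. By the second part of Proposition \ref{toep}, the function $\tau\mapsto\Xi(\alpha^0+2\tau d)$ depends continuously on $\alpha^0$ in $L^1_{\rm loc}$. So its $L^1$ norm on unit discs is bounded uniformly. For $\chi\in C_0^\infty(\C)$, the right side of \eqref{conv} equals
\[
\frac1{2\pi}\int_\C\ln|\Theta(\alpha^0+2\tau d)|\,\nabla^2\chi=\frac{\nu\cdot L\nu}\pi\int_\C\chi+\frac1{2\pi}\int_\C\Xi(\alpha^0+2\tau d)\,\nabla^2\chi .
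\]
Bound the indicator function of $\{|\tau|\le M\}$ from above and from below by functions $\chi$ that vary only in an annulus of width $1/2$. The last integral is then $O(M)$, which proves Corollary \ref{weyl}.

For $g=1$, Jacobi's triple product shows that the zeros of $\Theta$ are simple and equal to $(2n+1)L+i\pi(2m+1)$, with $n,m\in\Z$. Solving $\Theta(\alpha(\kappa))=0$ with $\im\kappa$ bounded, and shifting $m$ if necessary, gives the right side of \eqref{knm}. These zeros are uniformly separated, so Corollary \ref{lattice} follows from Theorem \ref{thm2}. \qed

\section{Asymptotic behavior of the SSF}\label{s5}

In this section $g=1$ and $\cE_j$ is regular. We take $K=\re\kappa$.

\subsection{The inverse of $\cT$ away from the resonances}

\begin{lemma}\label{inverse}
Let $\psi,\psi'\in C^\infty(\ov\Omega)$, and let $u'\in\cM^\perp$ solve $(\sigma+T^\perp)^*u'=P^\perp\psi'$. Fix $\epsilon>0$. If $|\im\kappa|\le1$ and $\operatorname{dist}(\kappa,\mathrm{Res}_j)\ge\epsilon$, then $\|\cT(\kappa)^{-1}\|\le C$ for large $K$, and
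\[
\langle\cT(\kappa)^{-1}\psi,\psi'\rangle=\langle\psi,u'\rangle+O(K^{-\infty}).
\]
\end{lemma}

\begin{proof}
By \eqref{conv}, every limit operator $S_\tau$ arising from such points $\kappa$ is invertible. So \eqref{apriori} holds with $\hat\cT=\cT$, and $u=\cT(\kappa)^{-1}\psi$ satisfies $\|u\|_\kappa\le C$. Pairing \eqref{star} with $u'$ gives
\bel{pair}
\langle\psi,u'\rangle=\langle u,\psi'\rangle-\langle u,P\psi''\rangle+O(e^{-cK}),\qquad\psi''=\psi'-T^\circ(\tau)^*u' .
\ee

We claim that if $v\in W^m(\Omega)$, then $Pv=\cD\phi$ with $\phi\in W^{q+m}(\Omega)$, and the map $v\mapsto\phi$ is bounded. To see this, transplant the problem to the unit disc by the Riemann map. There $\cD$ is still a differential operator of order $q$ with smooth coefficients, and $\phi=(\cD^*\cD)^{-1}\cD^*v$. Rotations $\mathsf r_t$ act unitarily on $L^2$ and on $Y$, and $\cD_t=\mathsf r_t\cD\,\mathsf r_{-t}$ is smooth in $t$ in operator norm. So $\mathsf r_t\phi=(\cD_t^*\cD_t)^{-1}\cD_t^*\mathsf r_tv$ is a $C^m$ function of $t$ with values in $Y$. Thus $m$ angular derivatives of $\phi$ lie in $Y$. Since $\phi$ is holomorphic, the claim follows.

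In particular $P$ preserves $W^m(\Omega)$. Since $\sigma u'=P^\perp\psi''$ and $T^\circ(\tau)^*$ gains two derivatives, $u'$ is smooth on $\ov\Omega$ by induction. Hence $P\psi''=\cD(e^{\bar\tau\zeta}\phi)$, with $\phi$ holomorphic and bounded in $C^\infty(\ov\Omega)$. The partial sums $\phi_N$ of its Faber series are polynomials of degree at most $N$, and $\phi-\phi_N=O(N^{-\infty})$ in $C^q(\ov\Omega)$. By the Bernstein--Walsh inequality, $|\phi_N|\le C^N$ on the boundary of a fixed set $O$ as in Lemma \ref{key}. Therefore
\[
|\langle u,P\psi''\rangle|=|\Lambda(\phi)|\le C^Ne^{-cK}+O(N^{-\infty}).
\]
Take for $N$ the integer part of a small multiple of $K$, and insert the result in \eqref{pair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

For $\im z>0$, the resolvent identity and the trace formula give
\[
\frac{\Delta'(z)}{\Delta(z)}+\Tr\sigma T'(z)=\Tr\big((H_0-z)^{-1}-(H-z)^{-1}\big)=\int\frac{\xi(E)\,dE}{(E-z)^2}.
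\]
By Section \ref{ss32}, $T'$ continues holomorphically in the trace class. We integrate from a real point below the spectra and take boundary values:
\bel{ssf}
\pi\xi(E)=\arg\Delta(E+i0)+\Tr\big(\sigma\im T(E+i0)\big)\quad\text{for almost every }E,
\ee
with a branch of $\arg\Delta$ that is continuous in $\im z>0$. For $E<\cE_j$ close to $\cE_j$ we have $\im T(E+i0)=\frac i2Q(E)$. So the last term in \eqref{ssf} has a limit as $E\uparrow\cE_j$, and it remains to study $\arg\Delta$ for real $\kappa$.

By Proposition \ref{decomp},
\[
\mathcal S(\kappa):=\ov{\Delta(\bar\kappa)}\big/\Delta(\kappa)=\det\big(I+\cT(\kappa)^{-1}Q(z)\big)\,e^{-\Tr\sigma Q(z)} .
\]
Here $Q(z)=Q(\cE_j)+O(e^{-K})$, and $Q(\cE_j)$ is a finite sum of rank one operators with smooth factors. Lemma \ref{inverse} gives a constant $\mathcal S_\infty$ such that
\bel{Sinf}
\mathcal S(\kappa)=\mathcal S_\infty+O(K^{-\infty})\qquad\text{if }|\im\kappa|\le1\text{ and }\operatorname{dist}(\kappa,\mathrm{Res}_j)\ge\epsilon .
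\ee
On the real axis $\mathcal S=e^{-2i\arg\Delta}$, so $|\mathcal S_\infty|=1$.

If $V\ge0$, Corollary \ref{lattice} shows that \eqref{Sinf} holds for all large real $\kappa$. Hence the continuous function $\arg\Delta$ converges. This proves part 1.

Let $V\le0$ and write $\kappa_n=\kappa_{n,0}$, so that $\im\kappa_n\to0$. Put
\[
\Delta(\kappa)=(\kappa-\kappa_n)\Delta_n(\kappa),\qquad\mathcal S(\kappa)=\frac{\kappa-\bar\kappa_n}{\kappa-\kappa_n}\,\mathcal S_n(\kappa).
\]
For small $\epsilon$, the function $\mathcal S_n$ is holomorphic in the disc $|\kappa-\re\kappa_n|\le2\epsilon$. By \eqref{Sinf} it equals $\mathcal S_\infty+o(1)$ on the boundary of the disc, and hence inside. Integration over this boundary gives
\[
(\kappa_n-\bar\kappa_n)\,\mathcal S_n(\kappa_n)=\frac1{2\pi i}\oint(\mathcal S-\mathcal S_\infty)\,d\kappa=O(n^{-\infty}).
\]
So $\im\kappa_n=O(n^{-\infty})$. If $\im\kappa_n$ were positive, we would have $0<\im\kappa_n^2<\pi$ for large $n$. This is impossible, because the physical half-plane contains no resonance.

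Divide the real axis at the midpoints between consecutive $\re\kappa_n$, and let $\mathcal I_n$ be the interval containing $\re\kappa_n$. On $\mathcal I_n$ we have $e^{-2i\arg\Delta_n}=\mathcal S_n=\mathcal S_\infty+o(1)$. Hence, uniformly for $K\in\mathcal I_n$,
\[
\arg\Delta(K+i0)=\vartheta_n+\arg(K+i0-\kappa_n)+o(1),\qquad\vartheta_n\in-\tfrac12\arg\mathcal S_\infty+\pi\Z,
\]
where the last argument is taken in $[0,\pi]$. Comparing at the common endpoint of $\mathcal I_n$ and $\mathcal I_{n+1}$, we find $\vartheta_{n+1}=\vartheta_n-\pi$ for large $n$.

Let $E=\cE_j-e^{-K^2}$ with $K\in\mathcal I_n$. The quotient $(E-z_n)/(K-\kappa_n)$ is the mean of $2\kappa e^{-\kappa^2}$ over the segment from $\kappa_n$ to $K$, so its argument is $O(n^{-\infty})$. Thus
\bel{local}
\xi(E)=\text{const}-n+\tfrac1\pi\arg(E+i0-z_n)+o(1).
\ee
The $m$-th term of the sum in \eqref{BW} equals $1-\frac1\pi\arg(E+i0-z_m)$. For $m\ne n$, the ratio $|\cE_j-z_m|/(\cE_j-E)$ lies outside $[\frac12,2]$, and $\arg(\cE_j-z_m)=O(m^{-\infty})$. So this term differs from $1$ if $m<n$, and from $0$ if $m>n$, by $O(m^{-\infty})$ uniformly in $E$. For fixed $m$ it has a limit as $E\uparrow\cE_j$. By dominated convergence, \eqref{local} implies \eqref{BW}. \qed

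\subsection*{Proof of Corollary \ref{twoterm}}

First let $V=-e\mathbf 1_\Omega$, with $e>0$ such that $\cE_j$ is regular. By \eqref{local}, $-\xi(\cE_j-\lambda)=n+O(1)$ when $K=|\ln\lambda|^{1/2}\in\mathcal I_n$. By \eqref{knm}, $n=\nu K-L^{-1}\ln K+O(1)$, which is the asserted formula. A general $V$ lies between two such potentials, and the SSF is monotone in the perturbation \cite[Chapter 8]{Y}. \qed

\end{document}
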